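# All Closed-Form Families of Canonical Transformations from the Hamilton-Jacobi-Poincaré Equation. Rotational and Orbital Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Hamilton-Jacobi equation in the extended phase space, with a regularizing function of the non-cyclic coordinate, can be solved in closed form. The potential and the regularizing function are arbitrary analytic functions, and together they define a curve. If the curve is transcendental, the generating function is differentially transcendental in the momenta. If it is algebraic, we compute exactly the least order of the linear differential systems needed to express that function. In attitude dynamics, no regularization makes the triaxial problem elementary, and those that keep it elliptic are described by five explicit linear spaces. In orbital dynamics we find all elementary and all elliptic families. In particular, the generalized isochrones are the only central potentials with elementary, or even Liouvillian, action-angle variables.

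## 1. Introduction

A change of variables helps in perturbation theory to the extent that it can be written down. Ferrer and Lara [1] obtained whole families of explicit canonical transformations from the equation $(X_0+\mathcal H_0)\chi=\Phi$, in which $\chi$ regularizes the time and the new Hamiltonian $\Phi$ is left unspecified. They solved it with elliptic integrals for the free rigid body with $\chi=1$, a family developed further in [2]. They solved it with elementary functions for Hénon's isochrone potential [3] and three choices of $\chi$, which give families of Delaunay, Levi-Civita and Hill type. They left other choices open.

On the orbital side there are many further examples. Whittaker [4, §48] lists power laws that are integrable by circular or elliptic functions. The potentials whose radial period depends only on the energy were classified in [5], and their motion is integrated in [6]. In galactic dynamics the isochrone is regarded as the most general potential with closed-form action-angle variables. This assertion is usually traced to Evans, de Zeeuw and Lynden-Bell [7] and is stated in this form by Binney [8]. We know of no proof that starts from a definition of closed form and covers all analytic potentials. The difficulty is that the failure of familiar substitutions does not exclude a solution by other means.

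We find all the families that have a closed form. Section 2 attaches to the equation an *order*. It is 1 for solutions by quadratures, and at most 2 for solutions by elliptic integrals or hypergeometric functions. Theorem 1 computes the order for arbitrary analytic data.

In attitude dynamics the order of the triaxial problem is never 1, and Theorem 2 lists the functions $\chi$ for which it is 2. In orbital dynamics, Theorem 3 lists the pairs of a potential and a regularization with order 1 or 2. It shows that the reciprocals of the three regularizing functions of [1] span all the elementary possibilities for the isochrone. It also proves the assertion of [7, 8] and shows that Whittaker's list is complete.

Several tools are borrowed. Excluding closed forms by monodromy goes back to Newton's lemma on ovals, as developed by Arnold and Vassiliev [9], and to Khovanskii [10]. Measuring solvability by the order of auxiliary linear equations is an idea of Fano and Singer [11, 12]. The monodromy computation follows the method of Katz [13, 14] (see also [15]) and uses a Lie algebra argument of Deligne's type [16, §4.4].

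## 2. The Order of the Hamilton-Jacobi-Poincaré Equation

### 2.1 The general form of the quadrature

When all coordinates but one are cyclic, the generating function is a linear function of the cyclic coordinates plus one quadrature. The members of a family differ by a change of the new momenta, so we may take $\Phi$ itself as a momentum. In both of our problems the quadrature is

$$
W(x,c)=\int_{x_0}^x y\,dx,\qquad y^2=\rho(x)\,\ell(x,c),\qquad \ell=\sum_{j=0}^n c_jf_j(x). \tag{1}
$$

Here $f_0=1,\ f_1=x,\ f_2,\dots,f_n$ are linearly independent holomorphic functions, and $\rho\ne0$ is a rational function whose finite poles are at most double. We work on a small polydisc in $(x,c)$ on which $y$ is holomorphic and nonzero, and we shrink it when needed. Let $K$ be the field of all meromorphic functions of $x$ alone.

**Definition.** An *$m$-tower* is a chain $K(c)=F_0\subset F_1\subset\dots\subset F_N$ of fields of meromorphic functions in which each $F_{i+1}$ is generated over $F_i$ by one of the following:

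1. an algebraic element;
2. a function whose first partial derivatives all lie in $F_i$;
3. the entries of an invertible matrix $Z$, of size at most $m$, such that $(\partial Z)Z^{-1}$ has entries in $F_i$ for each partial derivative $\partial$.

The *order* of $W$ is the least $m\ge1$ such that $W+w(c)$ lies in an $m$-tower for some function $w$. It is $\infty$ if there is no such $m$.

Thus arbitrary functions of the coordinate alone are allowed. Functions in 1-towers are called Liouvillian, and they include all elementary functions. The 2-towers also admit hypergeometric and Bessel functions of any argument already constructed. They admit Legendre's three elliptic integrals as well, with variable amplitude, modulus and characteristic. Indeed, the classical differentiation formulas give an inhomogeneous system of size 2 for the first two kinds, and then one of size 1 for the third. The transformation equations are the first derivatives of the generating function, so they lie in an $m$-tower exactly when that function does.

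After shrinking the polydisc, the finitely many functions that define a tower are holomorphic and their denominators do not vanish. Hence towers persist under algebraic changes of the parameters, and when some variables are frozen at generic values. In the applications, $c$ is an affine function of three parameters whose values span $\mathbb C^{n+1}$. Since $W(x,\lambda c)=\sqrt\lambda\,W(x,c)$, the order is the same in either set of parameters.

When all the $f_j$ are algebraic, we use the following notation.

- $X$ is the compact Riemann surface with function field $\mathbb C(x,f_2,\dots,f_n)$, and $g$ is its genus.
- $D$ is the polar divisor of a generic $\ell$, and $d$ is its degree.
- $\Sigma$ is the set of points of odd multiplicity in $\operatorname{div}\rho-D$, and $s$ is their number.

For generic $c$, the double cover $X_c:\ y^2=\rho\ell$ of $X$ is branched at $\Sigma$ and at the $d$ simple zeros of $\ell$. Let $H$ be the part of $H_1(X_c,\mathbb C)$ that is odd under $y\mapsto-y$. By the Riemann-Hurwitz formula, $\dim H=2p$, where

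$$
p=g-1+\tfrac12(d+s). \tag{2}
$$

**Theorem 1.**

(a) *If some $f_j$ is not algebraic, the derivatives $\partial^kW/\partial c_0^k$, $k\ge1$, are algebraically independent over the field generated by all meromorphic functions of $x$ alone and of $c$ alone. In particular, the order of $W$ is infinite.*

(b) *If all the $f_j$ are algebraic, the order of $W$ is $\max(1,2p)$. If $p=0$, then $W$ is elementary.*

The rest of this section is the proof.

### 2.2 The transcendental case

A prime denotes $\partial/\partial x$. Its field of constants is the field $B$ of meromorphic functions of $c$. The fields $K$ and $B$ generate the ring $A=K\otimes_{\mathbb C}B$, whose fraction field we call $F$.

Put $W_k=\partial^kW/\partial c_0^k$. Then $W_k'$ is a nonzero numerical multiple of $y\ell^{-k}$. Ostrowski's theorem [17] says that if primitives of elements of a differential field are algebraically dependent over it, and there are no new constants, then a nontrivial linear combination of them with constant coefficients lies in that field.

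Suppose that the $W_k$ are algebraically dependent over $F$. Apply the theorem to $F(y)$, differentiate, and take the coefficient of $y$ if $y\notin F$. We obtain $R\in F$ with

$$
R'+\frac12\Big(\frac{\rho'}{\rho}+\frac{\ell'}{\ell}\Big)R=\sum_{k=1}^N\beta_k\ell^{-k},\qquad \beta_k\in B,\quad\beta_N\neq0. \tag{3}
$$

*The only denominator of $R$ is a power of $\ell$.* The ideal $\{a\in A: aR\in A[1/\ell]\}$ is nonzero, and by (3) it is stable under differentiation. Take a shortest nonzero element $\sum a_i\otimes b_i$ of this ideal, normalized so that $a_1=1$. Its derivative is shorter, hence zero. The element therefore lies in $B$ and is a unit.

*The ideal $(\ell,\ell')$ is all of $A$.* Write $R=P\ell^{-j}$ with $P\in A$ and $j\ge0$ minimal. Then (3) becomes

$$
(\tfrac12-j)P\ell'+\ell\Big(P'+\frac{\rho'}{2\rho}P\Big)=\sum_{k=1}^N\beta_k\ell^{\,j+1-k}. \tag{4}
$$

In $K[c]$ the linear form $\ell$ is prime and does not divide $\ell'$. Since $A$ is flat over $K[c]$, the element $\ell'$ is not a zero divisor in $A/\ell A$. If $N\le j$, then (4) gives $P\in\ell A$, against the minimality of $j$. So $N\geq j+1$. Multiplying (4) by $\ell^{N-j-1}$ shows that the unit $\beta_N$ lies in $(\ell,\ell')$.

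Apply a $\mathbb C(c)$-linear projection $B\to\mathbb C(c)$ to an identity $1=a\ell+b\ell'$, and clear denominators. This gives

$$
\mathcal D(c)=\tilde a\,\ell+\tilde b\,\ell',\qquad 0\ne\mathcal D\in\mathbb C[c],\quad \tilde a,\tilde b\in K[c].
$$

*The $f_j$ are algebraic.* Choose $\gamma=(\gamma_2,\dots,\gamma_n)\neq0$ with $\mathcal D(\cdot,\cdot,\gamma)\not\equiv0$. Put $h=\sum_{j\ge2}\gamma_jf_j$ and $v=xh'-h$. Both $\ell$ and $\ell'$ vanish at $c=(v,-h',\gamma)$, so

$$
\mathcal D(v,-h',\gamma)=0. \tag{5}
$$

Since $h'$ is not constant, $v$ is algebraic over $\mathbb C(h')$. So are $x=dv/dh'$ and $h=xh'-v$. Hence $h$ is algebraic over $\mathbb C(x)$. The admissible vectors $\gamma$ span $\mathbb C^{n-1}$, so every $f_j$ is algebraic.

This proves the independence in (a). A tower is closed under differentiation and has finite transcendence degree over $K(c)$, so the order is infinite.

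### 2.3 The algebraic case: monodromy

Assume $p\ge1$. The $f_j$ map $X$ birationally onto a curve of degree $d$ that spans $\mathbb P^n$. If $d\le2$, the map is an embedding onto a line or a conic, and then $g=0$ and $d+s\ge4$.

Fix a finite set $S\subset X$ containing the support of $D$, the zeros and poles of $\rho$ and $dx$, and the points where the map is not an immersion. Restrict $c$ to a generic line with parameter $t$. Then $\ell=\ell_1\cdot(t-q)$, where $q:X\to\mathbb P^1$ has degree $d$. We call the points of $q^{-1}(t)$ *roots*, and we call $t\in\mathbb C$ *special* if a root is multiple or lies in $S$.

For $d\geq2$ we use two standard facts. They follow from the uniform position lemma [18, Ch. III], biduality, and the theorems of Bertini and Zariski on generic sections.

- **(P1)** Loops avoiding the special values permute the roots by the full symmetric group.
- **(P2)** A special fibre is of one of two types. It may be a *simple tangency*, with one double root and $d-2$ simple roots, all outside $S$; this type occurs. Otherwise it is a generic hyperplane section through the image of a point of $S$, and it contains a simple root outside $S$.

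At a simple tangency, $X_c$ has the local equation $y^2=z^2-\tau$. For $d\le2$ we also consider the collision of a root with a point of $\Sigma$. After removing square factors, its local equation is $y^2=z(z-\tau)$. In both cases the vanishing cycle $\delta$ is the lift of the short arc joining the two colliding branch points. The Picard-Lefschetz formula gives the local monodromy

$$
u\longmapsto u+k\langle u,\delta\rangle\,\delta,\qquad k\ne0. \tag{6}
$$

Let $\mathcal V$ consist of these cycles and all their images under monodromy. Each member is the lift of an arc joining two branch points, and each has a transformation (6) in the monodromy group.

We shall use a parity rule. For two arcs in general position whose interiors avoid the branch points, the crossings of their lifts come in pairs, except for one over each branch point that is a common end. So if there is exactly one such end, the intersection number is odd.

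**Lemma 1.** *Any two members of $\mathcal V$ are joined by a chain in $\mathcal V$ whose consecutive members have nonzero intersection number. The set $\mathcal V$ spans $H$, and the monodromy group is Zariski dense in $\mathrm{Sp}(H)$.*

*Proof.* Consider the graph whose edges are the pairs of ends of members of $\mathcal V$. For $d\ge3$ it is the complete graph on the roots, by (P1). For $d\le2$ it joins every root to every point of $\Sigma$. In both cases it is connected and has at least three vertices. The parity rule gives the first claim, and shows that the members of $\mathcal V$ are nonzero in $H$.

To prove that $\mathcal V$ spans $H$, it suffices to show that $H$ is irreducible. We use Katz's theorem on middle convolution [13, §§2.8–2.9]:

> Let $\mathcal F$ be an irreducible local system on a finitely punctured $w$-line, let $\mathcal K_t$ be the local system of $\sqrt{t-w}$, and let $j$ denote the inclusion of their common domain in $\mathbb P^1$. Then the local system $t\mapsto H^1(\mathbb P^1,j_*(\mathcal F\otimes\mathcal K_t))$ is irreducible or zero.

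Take for $\mathcal F$ the direct image under $q$ of the rank one system of $\sqrt{\rho\ell_1}$. Since $y^2=\rho\ell_1(t-q)$, the cohomology group above is dual to $H$. It remains to see that $\mathcal F$ is irreducible, which is clear for $d=1$.

Let $d\geq 2$. The monodromy of $\mathcal F$ acts by signed permutations of a basis $e_1,\dots,e_d$ indexed by the roots, and it is $-I$ at infinity. A simple tangency and its conjugates give a reflection in $e_i\pm e_j$ for every pair $i,j$. After changing the signs of some $e_i$, the group therefore contains the group $S_d$ of permutation matrices.

The only nonzero proper subspaces invariant under $S_d$ are the line through $\sum e_i$ and its orthogonal complement. A nonscalar diagonal sign matrix preserves neither, so it suffices to find one in the group. For $d=2$, a collision with $\Sigma$ provides one. For $d\ge3$, suppose there is none, so that the group is $\pm S_d$. By (P2), every finite local monodromy fixes a basis vector and hence lies in $S_d$. Their product is $-I$, a contradiction.

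Finally, identify $\mathfrak{sp}(H)$ with $\operatorname{Sym}^2H$. The Lie algebra $\mathfrak g$ of the Zariski closure contains $\delta^2$ for every $\delta\in\mathcal V$. Suppose that $\operatorname{Sym}^2E\subset\mathfrak g$ for a subspace $E$ with $\langle\delta,E\rangle\ne0$. For $u\in E$, the bracket $[\delta^2,u^2]$ is a nonzero constant times $\langle\delta,u\rangle\,\delta u$. The vectors $u$ with $\langle\delta,u\rangle\neq0$ span $E$, so $\operatorname{Sym}^2(E+\mathbb C\delta)\subset\mathfrak g$. Induction along chains gives $\mathfrak g=\mathfrak{sp}(H)$. ∎

### 2.4 The algebraic case: the order

Choose two generic points $x_1,x_2$ of the disc, and add them to $S$ before choosing the line. Remove from $X_c$ the poles of $y\,dx$ that are not branch points. The remaining poles have no residue, because $y\,dx$ is odd. Let $\hat H$ be the odd part of the first homology of this punctured curve, relative to the points over $x_1$ and $x_2$.

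The period map $\pi(u)=\int_u y\,dx$ commutes with monodromy, and (6) holds on $\hat H$. Periods of algebraic forms satisfy linear differential systems with rational coefficients and regular singularities, given by the Gauss-Manin connection [19].

**Lemma 2.** *Let $p\ge1$ and $u\in\hat H$. Suppose that the monodromy module generated by $u$ contains an element with nonzero intersection with some member of $\mathcal V$. Then $\pi(u)$ lies in no $m$-tower over $\mathbb C(t)$ with $m<2p$.*

*Proof.* By (6) and Lemma 1, the module contains the span $\hat V$ of $\mathcal V$, which maps onto $H$.

Some $\delta\in\mathcal V$ has $\pi(\delta)\not\equiv0$. For $d\ge2$, take a simple tangency. There $y\,dx$ is a unit times $\sqrt{z^2-\tau}\,dz$, and the period is asymptotic to a nonzero multiple of $\tau$. For $d=1$ we have $s\geq3$, so $\Sigma$ contains a finite point, where $\rho$ has odd order $2i+1\ge-1$. Near it the form is a unit times $z^{i+1/2}\sqrt{z-\tau}\,dz$, and the period is asymptotic to a nonzero multiple of $\tau^{i+2}$.

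Suppose that an element of $\hat V\cap\ker\pi$ had nonzero image in $H$. It would have nonzero intersection with some member of $\mathcal V$. By (6) and the chain property, all of $\mathcal V$ would then lie in $\ker\pi$, which we have just excluded. Thus $H$ is a quotient of $\pi(\hat V)$, and hence a subquotient of the span of the branches of $\pi(u)$.

These branches generate a Picard-Vessiot extension $L$ of $\mathbb C(t)$, whose Galois group contains the monodromy group. By Lemma 1 and Levi's theorem, the Lie algebra of the Galois group contains a copy of $\mathfrak{sp}_{2p}$.

Now let $\pi(u)$ lie in an $m$-tower. A tower can be continued along any path, after deforming the path slightly to avoid the finitely many singular points met at each step. Stacking finitely many such continuations gives an $m$-tower $F_0\subset\dots\subset F_N$ with $L\subset F_N$.

Let $\mathfrak g_i$ be the Lie algebra of $\operatorname{Gal}(LF_i/F_i)$, so that $\mathfrak g_N=0$. An algebraic step does not change $\mathfrak g_i$, and every other step is a Picard-Vessiot extension. By the Galois correspondence [20, Ch. 1], $\mathfrak g_{i+1}$ is an ideal of $\mathfrak g_i$, and the quotient is abelian or a quotient of a subalgebra of $\mathfrak{gl}_m$. The simple algebra $\mathfrak{sp}_{2p}$ embeds in one of these quotients, and hence in $\mathfrak{gl}_m$ by Levi's theorem. Its smallest faithful representation has dimension $2p$, so $m\ge2p$. ∎

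**The lower bound.** Let $p\geq1$, and let $W+w(c)$ lie in an $m$-tower. Freezing variables shows that

$$
W(x_2,c(t))-W(x_1,c(t))=\tfrac12\pi(\alpha)
$$

lies in an $m$-tower over $\mathbb C(t)$. Here $\alpha$ is the odd lift of a path from $x_1$ to $x_2$.

Near $t=q(x_1)$ a single root is close to $x_1$. Let $\beta$ be the odd lift of the short arc from $x_1$ to that root, signed so that $\alpha-\beta$ has no boundary over $x_1$. The punctured curve does not degenerate at this value of $t$; only the two points over $x_1$ merge. A loop around $q(x_1)$ therefore fixes $\alpha-\beta$ and reverses $\beta$. So $\beta$ lies in the module generated by $\alpha$.

Monodromy carries $\beta$ to the lift of an arc from $x_1$ to any prescribed root. Choose a root that is an end of some $\delta\in\mathcal V$. The intersection number with $\delta$ is then odd, and Lemma 2 gives $m\ge2p$.

**The upper bound.** Form $\hat H$ with the end points $x_0$ and $x$. Then $W$ is a period of the corresponding Gauss-Manin system in the variables $(x,c)$. The filtration of $\hat H$ by loops around punctures and by closed cycles makes this system block triangular. The middle block corresponds to $H$ and has size $2p$. The other two correspond to the punctures and to the end points. They have finite monodromy, hence algebraic solutions. Variation of constants adds only quadratures, so the order is at most $\max(1,2p)$.

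If $p=0$, then (2) gives $g=0$ and $d+s=2$. The curve $X_c$ is then rational over the algebraic closure of $\mathbb C(c)$, and partial fractions show that $W$ is elementary. This completes the proof of Theorem 1. ∎

Since $g\ge1$ forces $d\ge3$, formula (2) also gives a criterion that we use in both applications:

$$
p\le1\iff g=0\ \text{ and }\ d+s\le4. \tag{7}
$$

## 3. Transformations in Attitude Dynamics

### 3.1 The structure of the quadrature

Let $a_1>a_2>a_3$ be the inverse moments of inertia, let $\nu$ be the non-cyclic Andoyer angle, and let $\chi=\chi(\nu)$ be analytic and nonzero. Put $x=a_1\sin^2\nu+a_2\cos^2\nu$. The separated equation of [1] is

$$
\Big(\frac{\partial\mathcal W}{\partial\nu}\Big)^2=\frac{2U+\Gamma^2x-2\Phi/\chi}{x-a_3},
$$

where $\Gamma$ is the total angular momentum and $U$ is conjugate to the time. Away from the multiples of $\pi/2$, this is (1) with

$$
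\rho=\frac1{4(a_1-x)(x-a_2)(x-a_3)},\qquad \ell=2U+\Gamma^2x-\frac{2\Phi}{\chi}.
$$

Define $u_1=\cos\nu$, $u_2=\sin\nu$ and $u_3=\sqrt{x-a_3}$. Each $u_i^2$ is a constant multiple of $x-a_i$.

### 3.2 The elliptic regularizations

**Theorem 2.** *For a triaxial body, the order of $\mathcal W$ is at least 2 for every $\chi$. It equals 2 if and only if $1/\chi$ belongs to one of the five spaces*

$$
\begin{aligned}
\mathcal A&=\operatorname{span}\{1,\ x,\ u_1^{-2},\ u_2^{-2},\ u_3^{-2}\},\\
\mathcal B_k&=\operatorname{span}\{1,\ x,\ u_iu_j,\ u_k^{-2},\ u_iu_ju_k^{-2}\},\qquad\{i,j,k\}=\{1,2,3\},\\
\mathcal C&=\operatorname{span}\{1,\ x,\ u_1u_2,\ u_1u_3,\ u_2u_3\}.
\end{aligned}
$$

*In these cases $\mathcal W$ is an elliptic integral.*

*Proof.* Suppose that the order is at most 2. By Theorem 1 and (7), $1/\chi$ is algebraic in $x$, $g=0$ and $d+s\le4$.

Let $e$ be the degree of $x$ on $X$. Let $Z_\infty$ be its polar divisor, let $Z_i$ be its fibre over $a_i$, and put $Z=Z_1+Z_2+Z_3$. Write $D=Z_\infty+D'$, where $D'\ge0$ has degree $d-e$. Then

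$$
\operatorname{div}\rho-D=2Z_\infty-Z-D'.
$$

If $Z$ has $o$ points of odd multiplicity, it follows that $s\ge o-(d-e)$. Equality holds only if $D'$ is reduced and supported at those points. The ramification of $x$ over the $a_i$ is at least $(3e-o)/2$, and by Riemann-Hurwitz it is at most $2e-2$. Hence

$$
d+s\ \ge\ e+o\ \ge\ 4 .
$$

So $p=1$, and both inequalities are equalities. For odd $e$ each of the three fibres has a point of odd multiplicity, which excludes $e=3$. Three cases remain.

- If $e=1$, then $D\le D^*:=Z_\infty+Z$.
- If $e=2$, then exactly one fibre $Z_k$ is unramified, and $D\le D^*:=Z_\infty+Z_k$.
- If $e=4$, then all three fibres are even divisors, and $D=D^*:=Z_\infty$.

In each case $D^*$ has degree 4, so the functions with poles bounded by $D^*$ form a space of dimension 5. When $Z_i$ and $Z_j$ are even, $(x-a_i)(x-a_j)$ is a square on the rational curve $X$. Then $u_iu_j$ is a function on $X$ with poles bounded by $Z_\infty$. The five independent functions listed for $\mathcal A$, $\mathcal B_k$ or $\mathcal C$, respectively, are therefore a basis of that space, which contains $1/\chi$.

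Conversely, consider the rational curves with function fields $\mathbb C(x)$, $\mathbb C(x,u_iu_j)$ and $\mathbb C(u_1/u_3,u_2/u_3)$. On each of them the corresponding divisor $D^*$ has degree 4, and $\operatorname{div}\rho-D^*$ is even. So $\sqrt{\rho\ell}$ has at most four branch points there. Thus $X_c$ is covered by a curve of genus at most 1, and $p\le1$. ∎

**An explicit family.** The case $\chi=1$ of [1, 2] lies in all five spaces. The spaces $\mathcal B_3$ and $\mathcal C$ consist of functions that are analytic for all real $\nu$, so their positive elements give global changes of time. For example, $u_3^2\mathcal B_3$ is the space of quartic forms in $(\cos\nu,\sin\nu)$. If $1/\chi\in\mathcal B_3$, write $u_3^2\ell=P(\cos\nu,\sin\nu)$ and $z=\tan\nu$. Then

$$
\mathcal W=\int\frac{\sqrt{P(1,z)}\;dz}{(1+z^2)\,\big[a_2-a_3+(a_1-a_3)z^2\big]}.
$$

## 4. Transformations in Orbital Dynamics

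### 4.1 The structure of the quadrature

Let the potential $V(r)$ and the regularizing function $\chi(r)\neq0$ be analytic. In polar-nodal variables, with angular momentum $G$, the separated equation is [1]

$$
\Big(\frac{\partial\mathcal W}{\partial r}\Big)^2=Q=\frac{2\Phi}{\chi}-2V-\frac{G^2}{r^2}-2U .
$$

In Hénon's variable $x=r^2$, this is (1) with

$$
\rho=\frac1{4x^2},\qquad \ell=-G^2-2Ux-2xV+2\Phi\,\frac{x}{\chi}.
$$

**Theorem 3.**

(a) *The order of $\mathcal W$ is 1 if and only if $V$ and $1/\chi$ both lie in a single one of the complex spaces*

$$
\mathcal E_\infty=\operatorname{span}\{1,\ r^{-2},\ r^2\},\qquad
\mathcal E_\beta=\operatorname{span}\{1,\ r^{-2},\ r^{-2}\sqrt{r^2+\beta}\},\quad\beta\in\mathbb C .
$$

*In that case $\mathcal W$ is elementary.*

(b) *The order is at most 2 if and only if there is a complex parameter $z$ such that $r^2$, $r^2V$ and $r^2/\chi$ all lie in $\operatorname{span}\{1,z,z^2,z^3,z^4\}$, or all lie in $\operatorname{span}\{z^{-2},z^{-1},1,z,z^2\}$. In that case $\mathcal W$ is elementary or an elliptic integral.*

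*Proof.* By Theorem 1 and (7), order at most 2 requires algebraic data and $g=0$. Since $\rho$ is a square, $\Sigma$ is the set of odd points of $D$. Thus $D+\Sigma=2D_0$, where $D_0$ is effective of degree $p+1$.

If $p=0$, place the point $D_0$ at $z=\infty$. The three functions are then polynomials of degree at most 2 in $z$. After an affine change of $z$, we have $x=z$ or $x=z^2-\beta$. Dividing $\operatorname{span}\{1,z,z^2\}$ by $x$ gives $\mathcal E_\infty$ or $\mathcal E_\beta$.

If $p=1$, place $D_0$ at $2\cdot\infty$ or at $0+\infty$. This gives the two spaces in (b).

Conversely, in case (a) or (b), $\rho\ell$ is a square times a polynomial in $z$ of degree at most 2 or 4, respectively. So $X_c$ is covered by a curve of genus 0, or of genus at most 1. ∎

### 4.2 Case I: the elementary families

A potential lies in one of the spaces of Theorem 3(a) exactly when the graph of $r^2V$ against $r^2$ lies on a parabola or a line. The parabolas give the generalized isochrones of [5], and the lines give the degenerate potentials in $\operatorname{span}\{1,r^{-2}\}$. For a nondegenerate isochrone, the elementary regularizations are therefore exactly those with

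$$
1/\chi\in\operatorname{span}\{1,\ V,\ r^{-2}\}.
$$

For Hénon's potential, put $\sigma=\sqrt{r^2+b^2}$ and $V=-\mu/(b+\sigma)$. Every elementary family has

$$
\frac1\chi=\kappa_0+\frac{\kappa_1}{b+\sigma}+\frac{\kappa_2}{r^2}.
$$

The three families of [1] are the coordinate axes in $(\kappa_0,\kappa_1,\kappa_2)$. Their substitutions extend to the general case after a shift of constants:

$$
\tilde U=U-\kappa_0\Phi,\qquad\tilde\mu=\mu+\kappa_1\Phi,\qquad G_1^2=G^2-2\kappa_2\Phi,\qquad G_2^2=G_1^2+4b\tilde\mu .
$$

For bounded motion, $r^2Q=2\tilde U(\sigma_+-\sigma)(\sigma-\sigma_-)$, where $\sigma_\pm=a(1\pm e)$ and $a=\tilde\mu/(2\tilde U)$. Evaluation at $\sigma=\pm b$ gives $G_{1,2}^2=2\tilde U(\sigma_+\mp b)(\sigma_-\mp b)$. Introduce the anomalies $\psi,\varphi_1,\varphi_2$ by

$$
\sigma=a(1-e\cos\psi),\qquad \tan\frac{\varphi_{1,2}}2=\sqrt{\frac{\sigma_+\mp b}{\sigma_-\mp b}}\,\tan\frac\psi2 .
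$$

Then $dr/\sqrt Q=\sigma\,d\psi/\sqrt{2\tilde U}$ and $d\psi/(\sigma\mp b)=\sqrt{2\tilde U}\,d\varphi_{1,2}/G_{1,2}$. Partial fractions in $\sigma$ give, from pericentre,

$$
\mathcal W=\frac{\tilde\mu}{\sqrt{2\tilde U}}\,(\psi+e\sin\psi)-\frac12\,(G_1\varphi_1+G_2\varphi_2).
$$

By Theorem 3, this formula generates every elementary family of Hénon's potential.

### 4.3 Case II: the elliptic families and beyond

**Whittaker's power laws.** Let $\chi=1$ and $V\propto r^k$, with $k\neq0,-2$. For irrational $k$ the order is infinite. Otherwise write $1+k/2=u/v$ in lowest terms, with $v>0$. Then $x=z^v$ and $xV\propto z^u$, so

$$
p=\Big\lceil\tfrac12\max(u,v)\Big\rceil+\Big\lceil\tfrac12\max(-u,0)\Big\rceil-1 .
$$

Thus $p=0$ exactly for $k=2,-1$, and $p=1$ exactly for

$$
k=6,\ 4,\ 1,\ -3,\ -4,\ -6,\ \tfrac23,\ -\tfrac12,\ -\tfrac23,\ -\tfrac43,\ -\tfrac32 .
$$

These are the classical cases of [4], whose force exponents are $k-1$. No other power law can be reduced to elliptic integrals or to linear equations of the second order.

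**Sundman's transformations.** For the Kepler problem with $\chi=r^\alpha$, the three functions are $r^2$, $r$ and $r^{2-\alpha}$. If $2-\alpha=u/v$ in lowest terms, the same formula holds with $v$ replaced by $2v$. The family is elementary exactly for $\alpha=0,1,2$, and has order 2 exactly for $\alpha=-2,-1,\frac12,\frac32,3,4$.

**Other potentials.** With $\chi=1$, the Plummer and Hernquist potentials have $d=3$ and $s=1$, hence order 2. The Lennard-Jones potential has $d=6$ and $s=2$, hence order 6. The logarithmic, Yukawa and Navarro-Frenk-White potentials are transcendental, so Theorem 1(a) applies to them.

### 4.4 Action-angle variables

Take $\chi=1$, so that the energy is $E=\Phi-U$. Consider the orbits near a nondegenerate stable circular orbit. Let $J(E,G)$ be the radial action, and let $w_r,w_\theta$ be the angles conjugate to $J,G$.

**Corollary.** *For a real analytic central potential the following are equivalent.*

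1. *$V$ is a generalized isochrone.*
2. *$J$, $w_r$ and $w_\theta-\theta$ are Liouvillian functions of $(r,E,G)$, where $\theta$ is the polar angle.*
3. *The Hamiltonian is an algebraic function of the actions.*

*If $V$ is algebraic and not isochrone, then $J$ alone lies in no $m$-tower with $m<2p$. In particular, it is not Liouvillian.*

*Proof.* Under (1), $\mathcal W$ is elementary and $J$ is a sum of residues on a rational curve, hence algebraic. This gives (2) and (3).

Under (2), all first derivatives of $\mathcal W$ are Liouvillian, since

$$
\mathcal W_r=\sqrt Q,\qquad \mathcal W_E=w_rJ_E,\qquad \mathcal W_G=w_\theta-\theta+w_rJ_G .
$$

Theorem 3(a) then gives (1). The degenerate potentials are excluded because they have no such circular orbit.

Next let $V$ be algebraic with $p\ge1$. The action $J$ is a nonzero multiple of the period over the lift of the arc joining the two turning points. Some member of $\mathcal V$ shares exactly one end with this arc. The parity rule and Lemma 2 give the last assertion.

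Finally, under (3) there is an irreducible polynomial relation $P(J,E,G^2)=0$, and $P(0,\cdot,\cdot)\not\equiv0$ because $J\not\equiv0$. On circular orbits $J=0$ and $\ell=\ell'=0$. With $h=-2xV$, these conditions read $2E=-h'$ and $G^2=h-xh'$. This gives a relation of the form (5), and $h''\neq0$ by nondegeneracy. The argument following (5) shows that $V$ is algebraic. Since $J$ is algebraic too, the previous paragraph forces $p=0$, which gives (1). ∎

## 5. Conclusions

The functions needed to solve the Hamilton-Jacobi-Poincaré equation are determined by the curve $(x,f_2,\dots,f_n)$ and the weight $\rho$. For a transcendental curve no finite order suffices. For an algebraic curve the order is $\max(1,2p)$, with $p$ given by (2). The examples of [1] thus extend to complete lists of the elementary and elliptic families, in both rotational and orbital motion.

The results concern formulas valid on an open set of momenta, which is what a canonical transformation requires. They do not exclude simplifications on special levels, such as $\Phi=0$. Two questions remain open: the classification when $\chi$ also depends on the momenta, and whether a transcendental potential can have a radial action that is Liouvillian without being algebraic.
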